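\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\esup}{\operatorname*{ess\,sup}}
\newcommand{\einf}{\operatorname*{ess\,inf}}
\newcommand{\eosc}{\operatorname*{ess\,osc}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\CS}{\ensuremath{\mathrm{CS}(\Psi)}}
\newcommand{\PI}{\ensuremath{\mathrm{PI}(\Psi)}}
\newcommand{\FK}{\ensuremath{\mathrm{FK}(\Psi)}}
\newcommand{\BSP}{\ensuremath{\mathrm{BSP}(\Psi)}}
\newcommand{\Cac}{\ensuremath{\mathrm{Cac}(\Psi)}}
\newcommand{\Cacs}{\ensuremath{\mathrm{Cac}_{\mathrm{sub}}(\Psi)}}
\newcommand{\tcap}{\ensuremath{\mathrm{cap}(\Psi)}}
\newcommand{\ucap}{\ensuremath{\mathrm{cap}(\Psi)_{\le}}}
\newcommand{\scap}{\ensuremath{\mathrm{cap}^*(\Psi)}}
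\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\large Cutoff Sobolev inequalities for $p$-energies without the elliptic Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a $p$-energy on a doubling metric space, $p>1$, we determine what must be known about harmonic functions in order to obtain the cutoff Sobolev inequality. If the bottom of the spectrum of each ball has the expected lower bound, then the cutoff Sobolev inequality is \emph{equivalent} to the Caccioppoli inequality for non-negative harmonic functions. Under volume doubling and two-sided capacity bounds for annuli of every ratio, we derive it from a floating Harnack inequality, which is strictly weaker than the elliptic Harnack inequality and does not force the Poincar\'e inequality. Both results extend a theorem of Yang. Three counterexamples show that the spectral and capacity hypotheses are needed. In particular, the elliptic Harnack inequality and the capacity upper bound do not imply the cutoff Sobolev inequality.
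\end{abstract}

\section{Introduction}

The regularity theory of the $p$-Laplace equation on $\mathbb{R}^n$ begins by testing the equation with $\phi^pu$, where $u$ is the solution and $\phi$ is a Lipschitz cutoff function. The outcome is the Caccioppoli inequality
$$\int_{B(x,r)}|\nabla u|^p\dd x\le\frac{C}{r^p}\int_{B(x,2r)}|u|^p\dd x.$$
Local boundedness, H\"older continuity and the Harnack inequality come later, and need Sobolev or Poincar\'e inequalities as further input.

On fractals, $r^p$ is replaced by another scaling function $\Psi(r)$, and distance functions no longer give useful cutoff functions. The substitute is the cutoff Sobolev inequality \CS{} of Barlow and Bass \cite{BB04}, later simplified in \cite{AB15}. For Dirichlet forms on volume doubling spaces, it characterizes two-sided sub-Gaussian heat kernel estimates when combined with the Poincar\'e inequality \PI{}, and upper estimates when combined with the Faber--Krahn inequality \FK{}; see \cite{AB15,GHL15}.

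The condition \CS{} is hard to verify, so one looks for criteria. Following work of Anttila \cite{Ant25}, Eriksson-Bique \cite{Eri26} proved for all $p>1$ that, under volume doubling, \PI{} and the capacity upper bound \ucap{} imply \CS{}. Gao, Song, Yu and Zhang \cite{GSYZ26} showed that \PI{} cannot be weakened to \FK{} here. A second criterion relies on harmonic functions. The terminology is recalled in Section \ref{sec_results}.

\begin{theorem}[{Yang \cite[Theorem 2.1]{Yan25b}}]\label{thm_Yang}
Consider a $p$-energy on a volume doubling space with the chain condition, satisfying the elliptic Harnack inequality $\mathrm{EHI}$ and the two-sided capacity bounds \tcap{}. Suppose also that superharmonic functions bounded from below have lower semi-continuous versions, that bounded open sets have positive bottom spectrum, and that either the space is linearly locally connected or a Harnack inequality holds on annuli. Then \CS{} holds.
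\end{theorem}

For $p=2$ the additional assumptions are not needed \cite{GHL15}. Yang \cite{Yan26} later showed that the hypotheses of Theorem \ref{thm_Yang} also imply \PI{}. Thus both criteria are confined to spaces with the Poincar\'e inequality, although \CS{} is not. This raises the following question.

\begin{quote}
How much regularity of harmonic functions does the cutoff Sobolev inequality really require?
\end{quote}

Our main result says that the very first estimate of the regularity theory is enough. If balls of radius $r$ have bottom spectrum at least $c/\Psi(r)$, then
\begin{equation}\label{eq_intro1}
\text{Caccioppoli inequality for non-negative harmonic functions}\ \Leftrightarrow\ \CS;
\end{equation}
see Theorem \ref{thm_main}. With subharmonic functions in place of harmonic ones, the equivalence holds on every doubling metric space. The proof compares the costs of cutting off a given function across two nested annuli. It does not use the Wolff potential estimates on which Theorem \ref{thm_Yang} rests.

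Our second result keeps the form of Theorem \ref{thm_Yang}. We introduce a \emph{floating Harnack inequality} FHI, in which the infimum is taken over a ball that may depend on the function, and an error term is allowed. It follows from EHI, and also from H\"older regularity, and it holds on spaces where both of these and \PI{} fail. Under volume doubling we prove
\begin{equation}\label{eq_intro2}
\mathrm{FHI}+\scap\ \Rightarrow\ \CS+\FK;
\end{equation}
see Theorem \ref{thm_FHI}. Here \scap{} asks for the capacity lower bound on annuli of every ratio, which is automatic in the setting of Theorem \ref{thm_Yang}. As applications, we characterize $\FK+\CS$ by the mean value inequality, and $\PI+\CS$ by H\"older regularity; see Corollary \ref{cor_equiv}.

One might hope to drop the capacity lower bound from Theorem \ref{thm_Yang}, to use a single ratio in (\ref{eq_intro2}), or to replace the spectral bound in (\ref{eq_intro1}) by capacity bounds. Theorem \ref{thm_sharp} shows that all three statements are false, for every $p>1$.

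We fix $p\in(1,\infty)$ and put $p'=p/(p-1)$. The letter $C$ denotes a positive constant whose value may vary. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. The symbols $\vee$ and $\wedge$ denote maximum and minimum, and $a_+=a\vee0$. Relations between elements of $L^p$ are understood almost everywhere.

\section{Statement of main results}\label{sec_results}

Let $(X,d)$ be an unbounded metric space whose balls $B(x,r)=\{y:d(x,y)<r\}$ are relatively compact, and let $m$ be a Radon measure with full support. Put $V(x,r)=m(B(x,r))$, $\overline{B}(x,r)=\{y:d(x,y)\le r\}$, and $AB=B(x,Ar)$ if $B=B(x,r)$. A $\rho$-net of a set is a maximal $\rho$-separated subset. We fix a homeomorphism $\Psi$ of $[0,\infty)$ such that, for some $0<\beta_*\le\beta^*$,
$$(R/r)^{\beta_*}\lesssim\Psi(R)/\Psi(r)\lesssim(R/r)^{\beta^*}\quad\text{for }0<r\le R.$$

We say that $X$ is \emph{metric doubling} (MD) if every ball is covered by a bounded number of balls of half the radius, and \emph{volume doubling} (VD) if $V(x,2r)\lesssim V(x,r)$. The latter implies MD, and gives $\alpha>0$ with $V(x,R)\lesssim(R/r)^\alpha V(y,r)$ for $r\le R$ and $y\in B(x,R)$. The \emph{chain condition} CC means that for all $x,y\in X$ and $n\ge1$, one can pass from $x$ to $y$ in $n$ steps of length at most $Cd(x,y)/n$. These conditions are assumed only where stated.

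Let $(\E,\F)$ be a $p$-energy in the sense of \cite[Section 2]{Yan25b}. That is, $\E^{1/p}$ is a closed, Markovian, regular, strongly local semi-norm on a dense subspace $\F$ of $L^p(X;m)$, which satisfies $p$-Clarkson's inequality and $\E(fg)^{1/p}\le\|f\|_\infty\E(g)^{1/p}+\|g\|_\infty\E(f)^{1/p}$ for bounded $f,g\in\F$. With the norm $(\E(f)+\|f\|_p^p)^{1/p}$, the space $\F$ is reflexive \cite{KS24}. For open $U$, put $\Co(U)=\F\cap C_c(U)$ and let $\F(U)$ be its closure in $\F$. The space $\Co=\Co(X)$ is dense in $\F$. For each compact $K\subseteq U$, some function in $\Co(U)$ with values in $[0,1]$ equals $1$ on $K$.

Each $f\in\F$ has an energy measure $\Gamma(f)$ of total mass $\E(f)$, with the following properties; see \cite[Theorem 2.4]{Sas26} and \cite[Section 4]{KS24}.
\begin{enumerate}[label=(\alph*)]
\item For every Borel set $S$, $\Gamma(\cdot)(S)^{1/p}$ is a semi-norm on $\F$.
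\item If $f,g\in\Co$ and $f-g$ is constant on $S$, then $\Gamma(f)(S)=\Gamma(g)(S)$.
\item The signed measure $\Gamma(f;g)=\frac1p\frac{\mathrm{d}}{\mathrm{d}t}\Gamma(f+tg)|_{t=0}$ is linear in $g$, and for bounded Borel $a,b$,
$$\Big|\int ab\dd\Gamma(f;g)\Big|\le\Big(\int|a|^{p'}\dd\Gamma(f)\Big)^{1/p'}\Big(\int|b|^p\dd\Gamma(g)\Big)^{1/p}.$$
\item If $f,g,h\in\Co$ and $T$ is piecewise $C^1$ with $T(0)=0$, then $\Gamma(T(f))=|T'(f)|^p\Gamma(f)$, $\Gamma(f;T(g))=T'(g)\Gamma(f;g)$ and $\Gamma(f;gh)=g\Gamma(f;h)+h\Gamma(f;g)$.
\end{enumerate}

A \emph{cutoff function} for $B\subseteq AB$ is a function $\phi\in\F$ with values in $[0,1]$ which equals $1$ near the closure of $B$ and is supported in $AB$. We say that \CS{} holds if there is $A_S>1$ such that every ball $B$ of radius $r$ has a cutoff function $\phi$ for $B\subseteq A_SB$ with
$$\int_{A_SB}|\widetilde f|^p\dd\Gamma(\phi)\lesssim\Gamma(f)(A_SB)+\frac{1}{\Psi(r)}\int_{A_SB}|f|^p\dd m\quad\text{for all }f\in\F,$$
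where $\widetilde f$ is a quasi-continuous version of $f$. By Fatou's lemma it suffices to check this for $f\in\Co$. Indeed, $\widetilde f$ is the limit, in $\F$ and quasi-everywhere, of a sequence in $\Co$, and $\Gamma(\phi)$ charges no set of zero capacity \cite[Propositions 8.5 and 8.12]{Yan25a}.

We say that $u\in\F$ is \emph{harmonic} in $U$ if $\E(u)\le\E(u-v)$ for all $v\in\Co(U)$, and \emph{subharmonic} if this holds for all non-negative $v\in\Co(U)$. By convexity, these are the usual weak formulations. Let $\Ha(U)$ be the set of bounded non-negative $u\in\F$ that are harmonic in $U$.

We say that the \emph{Caccioppoli inequality} \Cac{} holds if there is $A>1$ such that, for every ball $B$ of radius $r$ and every $u\in\Ha(AB)$,
$$\Gamma(u)(B)\lesssim\frac{1}{\Psi(r)}\int_{AB}u^p\dd m.$$
We write \Cacs{} if this holds for all bounded non-negative $u\in\F$ that are subharmonic in $AB$. We say that the \emph{bottom spectrum bound} \BSP{} holds if
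$$\int_X|f|^p\dd m\lesssim\Psi(r)\E(f)\quad\text{for all balls }B(x,r)\text{ and all }f\in\F(B(x,r)).$$

We can now state the main result.

\begin{theorem}\label{thm_main}
Assume $\mathrm{MD}$. Then \CS{} is equivalent to \Cacs{}. If \BSP{} holds, then \CS{} is equivalent to \Cac{}.
\end{theorem}

We turn to capacity bounds. Let $\mathrm{cap}(S_1,S_2)$ be the infimum of $\E(\phi)$ over all $\phi\in\F$ equal to $1$ on an open set containing $S_1$ and to $0$ on an open set containing $S_2$. We say that \tcap{} holds if, for some $A_{cap}>1$,
$$\mathrm{cap}\big(B(x,r),X\setminus B(x,A_{cap}r)\big)\asymp\frac{V(x,r)}{\Psi(r)}\quad\text{for all }x\in X,\ r>0.$$
The upper bound alone is denoted by \ucap{}. We say that \scap{} holds if \ucap{} holds and the lower bound holds for \emph{every} $A_{cap}>1$, with a constant that may depend on $A_{cap}$.

Consider the following four conditions. In each, the constants $A>1$, $C>0$, $\theta\in(0,1)$ are independent of the ball $B$ and of $u$.
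\begin{itemize}
\item The \emph{elliptic Harnack inequality} EHI: $\esup_Bu\le C\einf_Bu$ for $u\in\Ha(AB)$.
\item The \emph{oscillation inequality} OSC, that is, scale-invariant H\"older regularity: $\eosc_Bu\le\theta\eosc_{AB}u$ for $u\in\Ha(AB)$.
\item The \emph{floating Harnack inequality} FHI: for each $u\in\Ha(AB)$ there is a ball $B'\subseteq AB$, of the same radius as $B$ and possibly depending on $u$, such that
$$\esup_Bu\le\theta\esup_{AB}u+C\einf_{B'}u.$$
\item The \emph{mean value inequality} MV: $\esup_Bu^p\le Cm(2B)^{-1}\int_{2B}u^p\dd m$ for $u\in\Ha(2B)$.
\end{itemize}
It is standard that EHI implies OSC, and OSC gives FHI with $B'=B$. Under VD, FHI implies MV, and $\mathrm{MV}+\ucap$ implies \Cac{}; see Proposition \ref{prop_MV}.

Finally, \PI{} and \FK{} mean that there are $A\ge1$ and $\nu>0$ such that, for all balls $B$ of radius $r$, respectively
\begin{align*}
\inf_{c\in\mathbb{R}}\int_B|f-c|^p\dd m&\lesssim\Psi(r)\Gamma(f)(AB)&&\text{for }f\in\F,\\
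\int_B|f|^p\dd m&\lesssim\Psi(r)\Big(\frac{m(\{f\ne0\})}{m(B)}\Big)^\nu\E(f)&&\text{for }f\in\F(B).
\end{align*}

\begin{theorem}\label{thm_FHI}
Assume $\mathrm{VD}$, $\mathrm{FHI}$, \scap{}. Then \CS{} and \FK{} hold. If $\mathrm{OSC}$ holds, then so does \PI{}.
\end{theorem}

The next result shows that Theorem \ref{thm_FHI} contains Theorem \ref{thm_Yang}. For $p=2$, comparisons of this kind are proved with Green functions; see \cite{BM18}.

\begin{proposition}\label{prop_ratio}
Assume $\mathrm{VD}$, $\mathrm{CC}$, $\mathrm{EHI}$, \tcap{}. Then \scap{} holds.
\end{proposition}

\begin{remark}
The extension is strict. Glue two copies of $\mathbb{R}^n$, $n>p$, at the origin, with Lebesgue measure, the usual $p$-energy and $\Psi(r)=r^p$. Then VD and \scap{} hold. The origin has zero capacity, so the indicator of one copy is locally harmonic, and EHI, OSC and \PI{} all fail. But the Euclidean Harnack inequality gives FHI, with $B'$ in the copy where $u$ is larger.
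\end{remark}

\begin{corollary}\label{cor_equiv}
Assume $\mathrm{VD}$ and $\mathrm{CC}$. Then
\begin{align}
\mathrm{MV}+\BSP+\ucap&\ \Leftrightarrow\ \FK+\CS,\label{eq_equiv1}\\
\mathrm{OSC}+\scap&\ \Leftrightarrow\ \PI+\CS.\label{eq_equiv2}
\end{align}
In particular, under \scap{}, the conditions $\mathrm{OSC}$ and $\mathrm{EHI}$ are equivalent.
\end{corollary}

For $p=2$, the derivation of MV from the right side of (\ref{eq_equiv1}) is in \cite{GHL15}. Characterizations of heat kernel upper bounds on graphs by MV and mean exit times are due to Telcs \cite{Tel06}.

\begin{theorem}\label{thm_sharp}
For every $p>1$, there are $p$-energies on geodesic spaces satisfying $\mathrm{VD}$ for which \CS{} fails, of each of the following kinds.
\begin{enumerate}[label=(\arabic*)]
\item All hypotheses of Theorem \ref{thm_Yang} hold, except the capacity lower bound. For any $\beta>p$ and $n>p$, one can take $\Psi(r)=r^\beta$, $X=\mathbb{R}^n$ and $\E(f)=\int|\nabla f|^p\dd x$, with a suitable $m$.
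\item $\mathrm{FHI}$ and \tcap{} hold.
\item $\mathrm{MV}$ and \scap{} hold, and hence so does \Cac{}.
\end{enumerate}
\end{theorem}

Section \ref{sec_main} contains the proof of Theorem \ref{thm_main}, and Section \ref{sec_FHI} those of Theorem \ref{thm_FHI} and Corollary \ref{cor_equiv}. The counterexamples are constructed in Section \ref{sec_sharp}. The proof of Proposition \ref{prop_ratio} is deferred to Section \ref{sec_ratio}.

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

We first record some standard facts, which will often be used without comment.

\begin{lemma}\label{lem_basic}
Let $U$ be open.
\begin{enumerate}[label=(\arabic*)]
\item If $\{f_n\}$ is bounded in $\F$ and $f_n\to f$ in $L^p$, then $f\in\F$, convex combinations of the $f_n$ converge to $f$ in $\F$, and $\Gamma(f)(S)\le\liminf_n\Gamma(f_n)(S)$ for Borel $S$.
\item For $f,g\in\F$, we have $\Gamma(f\vee g)+\Gamma(f\wedge g)\le\Gamma(f)+\Gamma(g)$. If $T$ is piecewise $C^1$ and $L$-Lipschitz with $T(0)=0$, then $\Gamma(T(f))\le L^p\Gamma(f)$.
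\item For $f,g\in\F$, we have $\Gamma(f)=\Gamma(g)$ on $U$ if $f-g$ is constant in $U$, and $\Gamma(f)=\Gamma(g)$ on $X\setminus U$ if $f-g\in\F(U)$.
\item A function $f\in\F$ lies in $\F(U)$ if it vanishes outside a compact subset of $U$, or if $|f|\le|g|$ for some $g\in\F(U)$. If $f\in\F(U)$ and $0\le f\le M\le\infty$, then $f$ is a limit of functions in $\Co(U)$ with the same bounds.
\item If $U$ is bounded, $u\in\F$ and $0\le u\le M<\infty$, then there is $h\in\Ha(U)$ with $h\le M$, $u-h\in\F(U)$ and $\E(u-h)\le2^p\Gamma(u)(U)$. We call $h$ a harmonic replacement of $u$ in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from reflexivity, Mazur's lemma and (a). For functions in $\Co$, parts (2) and (3) follow from (b) and (d). The general case and (4) follow by approximation and (1), after truncating the approximants or multiplying them by a fixed function in $\Co$.

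For (5), minimize $\E$ over the closed, convex, $L^p$-bounded set $\{h:h-u\in\F(U),\ 0\le h\le M\}$. For $v\in\Co(U)$, truncating $h-v$ to $[0,M]$ gives an element of this set without increasing the energy. So a minimizer $h$ is harmonic in $U$. By (3), $\Gamma(h)(U)\le\Gamma(u)(U)$, which gives the bound.
\end{proof}

\begin{lemma}[{\cite[Lemma 1.1]{GG82}}]\label{lem_iter}
Let $F:[a,b]\to[0,\infty)$ be bounded, $\theta\in(0,1)$ and $\gamma>0$. If $F(s)\le\theta F(t)+M\big(\frac{b-a}{t-s}\big)^\gamma$ for all $a\le s<t\le b$, then $F(a)\le C(\theta,\gamma)M$.
\end{lemma}

Fix $x\in X$ and $r>0$, and put
$$K=\overline{B}(x,2r),\qquad U=B(x,5r),\qquad Q(f)=\Gamma(f)(U)+\frac{1}{\Psi(r)}\int_U|f|^p\dd m.$$
The key step is to cut off one function at a time.

\begin{proposition}\label{prop_cut}
Assume $\mathrm{MD}$, and either $\Cac+\BSP$ or \Cacs{}. Then for every non-negative $f\in\Co$,
\begin{equation}\label{eq_cut}
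\inf\{\E(g):g\in\Co(U),\ g=f\text{ on }K\}\le C_0Q(f),
\end{equation}
where $C_0$ does not depend on $x,r,f$.
\end{proposition}

\begin{proof}
Assume first \Cac{} and \BSP{}. For $t\in[0,r]$, let $K_t=\overline{B}(x,2r+t)$, $U_t=B(x,5r-t)$ and
$$\mathcal{A}_t=\{g\in\Co(U_t):g=f\text{ on }K_t\},\qquad F(t)=\inf_{\mathcal{A}_t}\E.$$
The convex sets $\mathcal{A}_t$ decrease with $t$, and $\mathcal{A}_r\ne\emptyset$. Hence $F$ is bounded, although we have no quantitative bound yet.

Fix $0\le s<t\le r$. Take a minimizing sequence $g_n\in\mathcal{A}_s$ with $0\le g_n\le\sup f$. It is bounded in $\F$, so after passing to convex combinations we may assume that $g_n\to g$ in $\F$. Then $g$ minimizes $\E$ over the closure of $\mathcal{A}_s$. In particular, $\E(g)=F(s)$ and $g\in\Ha(U_s\setminus K_s)$.

Firstly, we show that
\begin{equation}\label{eq_gLp}
\int_Xg^p\dd m\lesssim\Psi(r)Q(f).
\end{equation}
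Since $g_n\wedge f\in\mathcal{A}_s$, we have
$$\E(g_n\vee f)\le\E(f)+\E(g_n)-\E(g_n\wedge f)\le\E(f)+o(1).$$
As $g_n\vee f=f$ outside $U$, this gives $\Gamma(g_n\vee f)(U)\le\Gamma(f)(U)+o(1)$. So $w_n=(g_n\vee f)-f\in\Co(U)$ satisfies $\E(w_n)\le2^pQ(f)+o(1)$. Now (\ref{eq_gLp}) follows from $g_n\le f1_U+w_n$ and \BSP{}.

Secondly, we estimate the energy of $g$ on the smaller annulus $Z=U_t\setminus K_t$. Let $A$ be the constant in \Cac{}, let $\rho=(t-s)/A$, and let $\{z_i\}$ be a $\rho$-net of $Z$. The balls $B(z_i,A\rho)$ lie in $U_s\setminus K_s$ and have bounded overlap. By \Cac{} and (\ref{eq_gLp}),
\begin{equation}\label{eq_middle}
\Gamma(g)(Z)\lesssim\frac{1}{\Psi(\rho)}\int_Xg^p\dd m\lesssim\Big(\frac{r}{t-s}\Big)^{\beta^*}Q(f).
\end{equation}

Thirdly, we compare $F(s)$ with $F(t)$. Let $v\in\mathcal{A}_t\subseteq\mathcal{A}_s$, and let $S$ run over the partition $\{K_t,Z,X\setminus U_t\}$. For $\tau\in[0,1]$,
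$$\E(g)\le\E((1-\tau)g+\tau v)\le\sum_S\Big((1-\tau)\Gamma(g)(S)^{1/p}+\tau\Gamma(v)(S)^{1/p}\Big)^p,$$
with equality at $\tau=0$. Differentiating there gives $\E(g)\le\sum_S\Gamma(g)(S)^{1/p'}\Gamma(v)(S)^{1/p}$. By (b), $\Gamma(v)(K_t)=\Gamma(f)(K_t)$ and $\Gamma(v)(X\setminus U_t)=0$. Taking the infimum over $v$, we obtain
$$F(s)\le F(s)^{1/p'}Q(f)^{1/p}+\Gamma(g)(Z)^{1/p'}F(t)^{1/p}.$$
By Young's inequality and (\ref{eq_middle}),
$$F(s)\le\frac12F(t)+C\Big(\frac{r}{t-s}\Big)^{\beta^*}Q(f).$$
Lemma \ref{lem_iter} gives $F(0)\lesssim Q(f)$.

Under \Cacs{}, add the constraint $0\le g\le f$ to the definition of $\mathcal{A}_t$. Then (\ref{eq_gLp}) is trivial. The limit $g$ is subharmonic in $U_s\setminus K_s$, because $(g_n-v)_+\in\mathcal{A}_s$ for all non-negative $v\in\Co(U_s\setminus K_s)$. The rest of the proof is unchanged.
\end{proof}

To obtain a cutoff function that does not depend on $f$, we use a minimax argument. It rests on the well-known convexity of $\rho\mapsto\E(\rho^{1/p})$; see \cite{BF14} for the Euclidean case and its history.

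\begin{lemma}\label{lem_minimax}
Suppose that (\ref{eq_cut}) holds for all non-negative $f\in\Co$. Let $\mathcal{K}$ be the closure in $\F$ of $\{\phi\in\Co(U):0\le\phi\le1,\ \phi=1\text{ on }K\}$. Then there are $\phi\in\mathcal{K}$ and $C_1=C_1(p,C_0)$ such that
$$J_f(\phi):=\int_X|f|^p\dd\Gamma(\phi)-C_1Q(f)\le0\quad\text{for all }f\in\Co.$$
\end{lemma}

\begin{proof}
Suppose first that $f\ge0$ and that $f>0$ on $\overline U$, so that $Q(f)>0$. Choose $g$ as in (\ref{eq_cut}) with $\E(g)\le(C_0+1)Q(f)$. Replacing it by $g_+\wedge f$, we get $0\le g\le f$ and $\E(g)\le(C_0+2)Q(f)$. The function $\phi=g/f$, extended by zero, lies in $\Co(U)\cap\mathcal{K}$. By (d), $f\Gamma(\phi)=\Gamma(\phi;g)-\phi\Gamma(\phi;f)$. Integrating $f^{p-1}$ against this identity and using (c), we find
$$\Big(\int f^p\dd\Gamma(\phi)\Big)^{1/p}\le\E(g)^{1/p}+\Gamma(f)(U)^{1/p}.$$
Thus $J_f(\phi)\le0$ with $C_1=2^{p-1}(C_0+3)$.

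Next we claim that
\begin{equation}\label{eq_sum}
\inf_{\phi\in\mathcal{K}}\sum_{i=1}^nJ_{f_i}(\phi)\le0\quad\text{for all }f_1,\ldots,f_n\in\Co.
\end{equation}
Fix $\chi\in\Co$ equal to $1$ on $\overline U$, and let $f_0=\varepsilon\chi$ with $\varepsilon>0$. Put $f=T(\sum_{i=0}^n|f_i|^p)$, where $T\ge0$ is $C^1$, $T(0)=0$, and $T(t)=t^{1/p}$ for $t\ge\varepsilon^p$. Then $f^p=\sum_{i=0}^n|f_i|^p$ on $\overline U$. By (d), (c) and H\"older's inequality,
$$\Gamma(f)(U)=\sum_{i=0}^n\int_U\operatorname{sgn}(f_i)\frac{|f_i|^{p-1}}{f^{p-1}}\dd\Gamma(f;f_i)\le\Gamma(f)(U)^{1/p'}\Big(\sum_{i=0}^n\Gamma(f_i)(U)\Big)^{1/p}.$$
Hence $Q(f)\le\sum_{i=0}^nQ(f_i)$. The function $\phi$ constructed above for $f$ therefore satisfies $\sum_{i=1}^nJ_{f_i}(\phi)\le C_1\varepsilon^pQ(\chi)$. This proves (\ref{eq_sum}).

Each $J_f$ is convex and continuous, and $tJ_f=J_{t^{1/p}f}$ for $t\ge0$. Let $\eta>0$, and consider the convex set
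$$\{y\in\mathbb{R}^n:\text{there is }\phi\in\mathcal{K}\text{ with }J_{f_i}(\phi)\le y_i\text{ for all }i\}.$$
If it were disjoint from $(-\infty,\eta)^n$, separation would give $t_i\ge0$ with $\sum t_i=1$ and $\sum t_iJ_{f_i}\ge\eta$ on $\mathcal{K}$, contrary to (\ref{eq_sum}). So the weakly closed sets $\{\phi\in\mathcal{K}:J_f(\phi)\le\eta\}$, for $f\in\Co$ and $\eta>0$, have the finite intersection property. Those with $f=\chi$ are bounded, hence weakly compact. Thus all these sets have a common point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The function in Lemma \ref{lem_minimax} is a cutoff function for $B(x,r)\subseteq B(x,6r)$. So either hypothesis of Proposition \ref{prop_cut} implies \CS{}.

It remains to show that \CS{} implies \Cacs{}. Under VD this is known \cite[Proposition 4.2]{Yan25b}; we give a hole-filling proof that needs only MD. Let $\phi$ be the cutoff function in \CS{} for a ball $B$ of radius $\rho$. Approximate it by $\phi_n\in\Co(A_SB)$ with values in $[0,1]$. For $f\in\Co$, (c) and (d) give $\E(\phi_nf)\le2^{p-1}(\Gamma(f)(A_SB)+\int|f|^p\dd\Gamma(\phi_n))$. Letting $n\to\infty$ and then using density, we get $\phi f\in\F(A_SB)$ and
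\begin{equation}\label{eq_product}
\E(\phi f)\lesssim\Gamma(f)(A_SB)+\frac{1}{\Psi(\rho)}\int_{A_SB}|f|^p\dd m\quad\text{for all }f\in\F.
\end{equation}

Write $B_s=B(x,s)$, and let $u\ge0$ be subharmonic in $B_{2r}$. For $r\le s<t\le2r$, put $\sigma=(s+t)/2$ and $\rho=(t-s)/(4A_S)$. Let $\{y_i\}$ be a $\rho$-net of $B_\sigma$, let $\phi_i$ be the cutoff function for $B(y_i,\rho)$, and set $w=\max_i\phi_iu$. Then $0\le w\in\F(B_t)$ and $w=u$ in $B_\sigma$. Hence
$$\Gamma(u)(B_t)\le\Gamma(u-w)(B_t\setminus B_\sigma)\lesssim\Gamma(u)(B_t\setminus B_\sigma)+\sum_i\Gamma(\phi_iu)(B_t\setminus B_\sigma).$$
An index $i$ contributes only if $B(y_i,A_S\rho)\not\subseteq B_\sigma$, and then this ball lies in $B_t\setminus B_s$. By (\ref{eq_product}) and bounded overlap, there is $C_*>1$ with
$$\Gamma(u)(B_t)\le C_*\Big(\Gamma(u)(B_t)-\Gamma(u)(B_s)+\frac{1}{\Psi(\rho)}\int_{B_{2r}}u^p\dd m\Big).$$
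Solving for $\Gamma(u)(B_s)$ and applying Lemma \ref{lem_iter} with $\theta=1-1/C_*$ gives \Cacs{} with $A=2$.
\end{proof}

\section{Proofs of Theorem \ref{thm_FHI} and Corollary \ref{cor_equiv}}\label{sec_FHI}

We verify the two hypotheses of Theorem \ref{thm_main}, beginning with \Cac{}. The comparison in part (2) below is a variational form of the logarithmic Caccioppoli inequality, as in \cite[Section 3]{Eri26}. Harmonic replacement is combined with \BSP{} in a similar way to part (3) in \cite{EK26,Yan26}.

\begin{proposition}\label{prop_MV}
Assume $\mathrm{VD}$. Then
\begin{enumerate}[label=(\arabic*)]
\item $\mathrm{FHI}$ implies $\mathrm{MV}$;
\item $\mathrm{MV}$ and \ucap{} imply \Cac{};
\item $\mathrm{MV}$ and \BSP{} imply \FK{}.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B=B(x,r)$.

(1) Let $u\in\Ha(2B)$ and $M(s)=\esup_{B(x,s)}u$. For $r\le s<t\le2r$, apply FHI to the balls of radius $(t-s)/A$ centered in $B(x,s)$. Bounding the infimum over $B'$ by the $L^p$-mean over $B'$, we get
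$$M(s)\le\theta M(t)+C\Big(\frac{r}{t-s}\Big)^{\alpha/p}\Big(\frac{1}{m(2B)}\int_{2B}u^p\dd m\Big)^{1/p}.$$
Now use Lemma \ref{lem_iter}.

(2) Let $u\in\Ha((2\vee A_{cap})B)$ and $M=\esup_Bu$. Let $\phi$ be admissible for $\mathrm{cap}(B,X\setminus A_{cap}B)$, with $0\le\phi\le1$. Then $v=u\vee M\phi$ equals $M$ in $B$, and $v-u\in\F(A_{cap}B)$. Therefore
$$\E(u)\le\E(v)=\Gamma(v)(X\setminus B)\le\Gamma(u)(X\setminus B)+M^p\E(\phi).$$
Thus $\Gamma(u)(B)\lesssim M^pm(B)/\Psi(r)$, and MV gives \Cac{}.

(3) It suffices to consider bounded non-negative $f\in\F(B)$ with $\eta=m(\{f\ne0\})/m(B)>0$. Let $\rho\le r$, let $B_i$ be the balls of radius $\rho$ centered on a $\rho$-net of $B$, and let $h_i$ be a harmonic replacement of $f$ in $2B_i$. By \BSP{}, $\int|f-h_i|^p\dd m\lesssim\Psi(\rho)\Gamma(f)(2B_i)$. With $\lambda=\eta(r/\rho)^\alpha$, MV gives
\begin{align*}
\int_{B_i}f^p\dd m&\lesssim\int|f-h_i|^p\dd m+m(\{f\ne0\})\esup_{B_i}h_i^p\\
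&\lesssim(1+\lambda)\Psi(\rho)\Gamma(f)(2B_i)+\lambda\int_{2B_i}f^p\dd m.
\end{align*}
Sum over $i$. If $\lambda$ equals a small enough constant $\lambda_0$, the last term can be absorbed. For $\eta\le\lambda_0$ we may choose $\rho=r(\eta/\lambda_0)^{1/\alpha}$, and we obtain \FK{} with $\nu=\beta_*/\alpha$. For $\eta>\lambda_0$, use \BSP{} directly.
\end{proof}

The main point is to derive \BSP{}. We do this by following a level set of a function from small scales to large ones.

Assume VD, FHI and \scap{}, and let $A,\theta,C_F$ be the constants in FHI. Put $\delta=(1-\theta)/2$ and $c(x,r)=V(x,r)/\Psi(r)$. By VD and the capacity lower bound with ratio $6A^2$, there is $\kappa>0$ such that
\begin{equation}\label{eq_kappa}
\E(v)\ge2^p\kappa c(x,r)\quad\text{if }v\in\F(B(x,4Ar)),\ y\in B(x,r)\text{ and }v\ge1\text{ in }B(y,r/A).
\end{equation}
We call an open set $O$ \emph{thick} in $B(x,r)$ if $\E(v)\ge\kappa c(x,r)$ for every $v\in\F(B(x,4Ar))$ with $v\ge1$ in $O\cap B(x,r)$. For a given $f\in\Co$, put
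$$G(x,r)=\Big(\frac{\Gamma(f)(B(x,r))}{c(x,r)}\Big)^{1/p},\qquad W(x,r)=\sum_{j=0}^\infty G(x,A^{-j}r).$$

\begin{lemma}\label{lem_thick}
There is $C_2>0$ such that $\{f>t\}$ is thick in $B(x,r)$ whenever $f\in\Co$ and $t<f(x)-C_2W(x,r)$.
\end{lemma}

\begin{proof}
We claim that if $\{f>t\}$ is thick in $B(x,r)$ and $\tau>C_2G(x,Ar)$, then $\{f>t-\tau\}$ is thick in $B(x,Ar)$.

Take $u\in\Co$ with values in $[0,1]$ which equals $(\tau^{-1}(f-t+\tau)_+)\wedge1$ in $B(x,Ar)$. Let $h$ be its harmonic replacement in that ball, and let $w=u-h$. Then
$$\E(w)\le(2/\tau)^p\Gamma(f)(B(x,Ar))\le(2/C_2)^pc(x,Ar).$$
Suppose that $h\le1-\delta$ in $B(x,r)$. Then $w/\delta\ge1$ in $\{f>t\}\cap B(x,r)$, so $\E(w)\ge\delta^p\kappa c(x,r)$. This is impossible for large $C_2$, since $c(x,Ar)\lesssim c(x,r)$. Hence $\esup_{B(x,r)}h>1-\delta=\theta+\delta$. By FHI, $h\ge\delta/C_F$ in some ball $B(y,r)\subseteq B(x,Ar)$.

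Now let $v\in\F(B(x,4A^2r))$ satisfy $v\ge1$ in $\{f>t-\tau\}\cap B(x,Ar)$. On the rest of $B(x,Ar)$ we have $u=0$, so $|w|=h$ there. Thus $|v|+C_F|w|/\delta\ge1$ in $B(y,r)$. By (\ref{eq_kappa}) at radius $Ar$,
$$\E(v)^{1/p}\ge\Big(2\kappa^{1/p}-\frac{2C_F}{\delta C_2}\Big)c(x,Ar)^{1/p}.$$
For large $C_2$ this proves the claim.

Given $t$ as in the lemma, choose $t'$ with $t+C_2W(x,r)<t'<f(x)$. For large $n$, the set $\{f>t'\}$ contains $B(x,A^{-n}r)$, so it is thick in that ball by (\ref{eq_kappa}). Apply the claim $n$ times, with values of $\tau$ whose sum is $t'-t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_FHI}]
Let $B=B(x_0,R)$ and $f\in\Co$. By Fubini's theorem and VD, we have $\int_BG(x,\rho)^p\dd m(x)\lesssim\Psi(\rho)\Gamma(f)(3B)$ for $\rho\le2R$. Since $\beta_*>0$, Minkowski's inequality gives
\begin{equation}\label{eq_W}
\int_BW(x,\rho)^p\dd m(x)\lesssim\Psi(R)\Gamma(f)(3B)\quad\text{for }\rho\le2R.
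\end{equation}

Suppose that $f\in\Co(B)$ and $x\in B$. If $0<t<f(x)-C_2W(x,2R)$, we may test the thickness of $\{f>t\}$ in $B(x,2R)$ with $f/t$. As $\E(f)=\Gamma(f)(B(x,2R))$, this gives $t\le\kappa^{-1/p}G(x,2R)$. The same applies to $-f$. Hence $|f|\lesssim W(\cdot,2R)$ in $B$, and \BSP{} follows from (\ref{eq_W}) and density. Proposition \ref{prop_MV} gives \Cac{} and \FK{}, and Theorem \ref{thm_main} gives \CS{}.

Now assume OSC, so that FHI holds with the same $A$ and $\theta$. Let $f\in\Co$ and $x,y\in B$, and suppose that
$$f(y)+C_2W(y,R)<t'<t<f(x)-C_2W(x,R).$$
Then $\{f>t\}$ is thick in $B(x,R)$, and $\{f<t'\}$ is thick in $B(y,R)$. Take $u\in\Co$ with values in $[0,1]$ which equals $((f-t')_+/(t-t'))\wedge1$ in $2AB$, and let $h$ be its harmonic replacement there. By OSC, either $h\le1-\delta$ in $2B$, or $h\ge\delta$ in $2B$. In the first case, test thickness in $B(x,R)$ with $(u-h)/\delta$. In the second, test it in $B(y,R)$ with $(h-u)/\delta$. Either way,
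$$c(x_0,R)\lesssim\E(u-h)\lesssim(t-t')^{-p}\Gamma(f)(2AB).$$
It follows that for all $x,y\in B$,
$$|f(x)-f(y)|\lesssim W(x,R)+W(y,R)+G(x_0,2AR).$$
Integrating the $p$-th power over $B\times B$ and using (\ref{eq_W}), we obtain \PI{} for $f\in\Co$, and then for $f\in\F$ by density.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_equiv}]
The forward implications follow from Proposition \ref{prop_MV} and Theorems \ref{thm_main} and \ref{thm_FHI}. By \cite[Theorem 2.3]{Yan25b}, under VD and CC, the conditions \PI{} and \CS{} imply EHI and \tcap{}. With Proposition \ref{prop_ratio}, this gives the converse in (\ref{eq_equiv2}) and the last assertion.

Assume \FK{} and \CS{}. Then \BSP{} and \ucap{} are immediate, and MV follows by De Giorgi's iteration, which we recall. Write $B_s=B(x,s)$, and let $u\in\Ha(B_{2r})$. For $k\ge0$, the function $v=(u-k)_+$ is subharmonic in $B_{2r}$ \cite[Lemma 4.4]{Yan25b}. Given $r\le s<t\le2r$, form $w=\max_i\phi_iv$ as in Section \ref{sec_main}, using a $\frac{t-s}{2A_S}$-net of $B_s$. Then $w\in\F(B_t)$, $0\le w\le v$, and $w=v$ in $B_s$. By (\ref{eq_product}) and \Cacs{}, $\E(w)\lesssim\Psi(t-s)^{-1}\int_{B_t}v^p\dd m$. Applying \FK{} to $w$ gives
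$$\int_{B_s}v^p\dd m\lesssim\Big(\frac{r}{t-s}\Big)^{\beta^*}\Big(\frac{m(B_t\cap\{u>k\})}{m(B_{2r})}\Big)^\nu\int_{B_t}v^p\dd m.$$
For $\ell>0$, put $k_j=(1-2^{-j})\ell$, $r_j=(1+2^{-j})r$ and $I_j=\ell^{-p}m(B_{2r})^{-1}\int_{B_{r_j}}(u-k_j)_+^p\dd m$. By Chebyshev's inequality, $I_{j+1}\le C2^{j(\beta^*+p\nu)}I_j^{1+\nu}$. Choose $\ell$ so that $I_0$ is a small enough constant. Then $I_j\to0$, so $u\le\ell$ in $B_r$. This is MV.
\end{proof}

\section{Proof of Theorem \ref{thm_sharp}}\label{sec_sharp}

In each example, most of the mass of a large ball lies in a set that can be cut away with very little energy. This will contradict (\ref{eq_product}).

\begin{proof}[Proof of Theorem \ref{thm_sharp} (1)]
Put $\gamma=\beta-p$. Choose $\delta>0$ with $\delta n<n-p$, and then an odd integer $L\ge3$ with $L^{-\gamma}<\delta$ and $2L^{\delta n}<L^{n-p}$. Expand $k\in\mathbb{Z}_{\ge0}^n$ as $k=\sum_{i\ge0}k_iL^i$, with digits $k_i\in\{0,\ldots,L-1\}^n$. Call a digit central if all its coordinates equal $(L-1)/2$, and let $N(k)$ be the number of central digits. Define
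$$w=H^{N(k)}\text{ on }k+[0,1)^n,\qquad H=L^{n+\gamma}-L^n+1,$$
extend $w$ to $\mathbb{R}^n$ by reflections, and let $m=w\dd x$. Let $\F=W^{1,p}(\mathbb{R}^n)\cap L^p(m)$. Since $w\ge1$ is locally bounded, $(\E,\F)$ is a $p$-energy with the classical harmonic functions, superharmonic functions and capacities. So among the hypotheses of Theorem \ref{thm_Yang} that we claim, only VD and \ucap{} need proof.

An $L$-adic cube $P$ of side $L^j$, $j\ge0$, has measure $H^{N(P)}L^{j(n+\gamma)}$, where $N(P)$ counts the central digits in positions $i\ge j$. For two such cubes that touch, these counts differ by at most one. Indeed, we may reflect both into the positive orthant. If $i$ is the highest position at which their digits differ, then each cube touches the boundary of its ancestor of side $L^i$, so it has no central digit in positions $j,\ldots,i-1$. This gives VD. It also gives $V(x,r)\gtrsim r^{n+\gamma}$ for $r\ge1$, and for $r<1$ this bound follows from $w\ge1$. The capacity of an annulus is comparable to $r^{n-p}=r^{n+\gamma}/\Psi(r)$, so \ucap{} holds.

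Let $R=L^j$ and $P=(-R,R)^n$. Let $S$ be the union of the unit cubes in $P$ with at most $\delta j$ non-central digits among $k_0,\ldots,k_{j-1}$. Under the normalized measure $m|_P$, these digits are independent, and each is non-central with probability $(L^n-1)L^{-n-\gamma}<\delta$. By the law of large numbers, $m(P\setminus S)=o(R^{n+\gamma})$ as $j\to\infty$. On the other hand, $S$ consists of at most $2^n(2L^{\delta n})^j=o(R^{n-p})$ unit cubes.

Take $f\in\Co$ equal to $\operatorname{dist}(\cdot,S)\wedge1$ in $P$. Then
$$\Gamma(f)(P)+R^{-\beta}\int_Pf^p\dd m=o(R^{n-p}).$$
If \CS{} held, then (\ref{eq_product}) for $B=B(0,R/A_S)$ would give $\E(\phi f)=o(R^{n-p})$. But $\phi f\in W_0^{1,p}(P)$ equals $1$ on a set of Lebesgue measure comparable to $R^n$. Friedrichs' inequality gives $\E(\phi f)\gtrsim R^{n-p}$, a contradiction.
\end{proof}

The other two examples are weighted metric graphs. The device of joining two spaces along a polar set, which we use in (3), also appears in \cite{GSYZ26}.

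\begin{proof}[Proof of Theorem \ref{thm_sharp} (2) and (3)]
\emph{Construction.} Let $T_0$ be a unit edge with an initial and a terminal point. Form $T_{n+1}$ from four copies of $T_n$, by identifying the terminal point of the first with the initial points of the other three. Its initial point is that of the first copy, and its terminal point is that of the second. Regard $T_n$ as the first copy in $T_{n+1}$, and let $T=\bigcup_nT_n$, with initial point $o$.

The copies of $T_n$ that make up $T$ are called \emph{$n$-cells}. Each has $4^n$ edges and diameter $2^n$, and meets the rest of $T$ only at its initial and terminal points, called its ends. The arc of length $2^n$ between the ends is its \emph{spine}. The union of the spines of the trees $T_n$ is a ray, the \emph{trunk}. At each point of the trunk whose distance from $o$ is an odd multiple of $2^n$, two $n$-cells hang off the trunk. We call this pair a \emph{branch of level $n$}.

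Detach every branch, and reattach its base point by a new unit edge, its \emph{stalk}. Call the resulting tree $Y$. A cell along the trunk now includes the stalks of the branches that it contains. Put
$$w(t)=(|t-\tfrac12|+\varepsilon_n)^p,\qquad\varepsilon_n=2^{-4pn},\qquad t\in[0,1],$$
on stalks of level $n$, and $w=1$ elsewhere. For (2), the space is $Y$. For (3), add a second copy $Y'$ of $Y$ with $w=1$ everywhere, and join each vertex of $Y$ to its copy by a unit edge, a \emph{rung}, with $w(t)=|t-\frac12|^p$.

In both cases use the path metric and
$$m=w\dd t,\qquad\E(f)=\int|f'|^pw\dd t,\qquad\Psi(r)=r^p\vee r^{p+1}.$$
Let $\F$ be the completion of the compactly supported Lipschitz functions. This is a $p$-energy, since $w$ is locally bounded away from zero outside a discrete set.

A function can drop from $1$ to $0$ along a stalk of level $n$ in $Y$ with energy $O(\varepsilon_n)$. Across the midpoint of a rung, it can do so with arbitrarily small energy, so functions in $\F$ may jump there. The midpoints of the rungs split the second space into two trees, which we call \emph{layers}. A harmonic function is harmonic on each layer separately, with these midpoints as leaves. The first space consists of one layer.

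\emph{Volume and capacity.} Put $w^*=\sup_{B(x,r)}w$. Then $V(x,r)\asymp rw^*$ for $r\le1$, and $V(x,r)\asymp r^2$ for $r\ge1$. So VD holds, and $V(x,r)/\Psi(r)\asymp w^*r^{1-p}$.

The capacity upper bound holds for every ratio $A>1$. For bounded $r$, use distance functions. For large $r$, take $2^n$ to be a small multiple of $r$, and use functions that are affine on the spines of the $n$-cells and constant on all other edges.

For the lower bound, it suffices to find an arc from $B(x,r)$ to the complement of $B(x,Ar)$, of length $O(r)$, on which $w\gtrsim w^*$. Here constants may depend on $A$. If $r\le10$, start at a point where $w\asymp w^*$ and move away from the nearest midpoint of a stalk or rung. One is forced to cross the middle of a stalk only if $B(x,Ar)$ contains its whole branch, and the level of such a branch is bounded in terms of $A$.

Let $r>10$. In the second space there is a suitable arc in $Y'$, so \scap{} holds. In the first space, use the trunk if $B(x,r)$ meets it. Otherwise, $x$ lies in one of the two cells of a branch, at distance at least $r-1$ from the base. The arc from $x$ to the terminal point of the other cell then has length at least $2(r-1)\ge3r/2$, and $w=1$ on it. So \tcap{} holds with $A_{cap}=3/2$.

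\emph{Harmonic functions.} We claim that for a large constant $A$, if $u\in\Ha(B(x,Ar))$ and $y\in B(x,r)$, then $u\ge u(y)/2$ on a ball of radius $r$ of the layer of $y$, contained in $B(x,Ar)$. Note that $w|u'|^{p-2}u'$ is constant along each edge of the layer, and satisfies Kirchhoff's law at the vertices.

If $r\le1/10$, the maximum principle gives an arc of length $10r$, starting at $y$, on which $u\ge u(y)$. This arc contains the required ball.

If $r>1/10$, let $n\ge1$ be minimal with $2^{n-2}\ge r$. Within distance $O(2^n)$ of $y$, the function $u$ is affine on the spine of each $n$-cell, constant on the finite subtrees hanging from the interior of this spine, constant on half-rungs, and monotone on stalks. Hence $u(y)\le u(z)$ for an end $z$ of a nearby $n$-cell. Since $u\ge0$, we have $u\ge u(z)/2$ on the half of its spine next to $z$, and so on a whole $(n-1)$-cell and its half-rungs. This set contains a ball of the layer of radius $2^{n-2}$, which proves the claim.

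In the first space the claim gives FHI. In the second, a ball of a layer has measure comparable to that of the corresponding ball of the space. So the proof of Proposition \ref{prop_MV} (1) gives MV.

\emph{Failure of \CS{}.} Let $R=2^N$. In $B(o,R)$, let $f=0$ on the branches of $Y$ of level $n\ge N/2$, let $f$ rise to $1$ along their stalks with energy $O(\varepsilon_n)$, and let $f=1$ on the rest of $Y$. In the second space, let $f$ be constant on the adjacent half-rungs and zero on the other layer. Cut $f$ off outside $B(o,R)$. Then
$$\Gamma(f)(B(o,R))\lesssim R^{1-2p},\qquad\int_{B(o,R)}f^p\dd m\lesssim\sum_{0\le n<N/2}2^{N-n}4^n\lesssim R^{3/2}.$$
If \CS{} held, then (\ref{eq_product}) for $B=B(o,R/A_S)$ would give $\E(\phi f)=o(R^{1-p})$. But $\phi f$ drops from $1$ to $0$ along a segment of the trunk of length $R$, so $\E(\phi f)\ge R^{1-p}$.
\end{proof}

\section{Proof of Proposition \ref{prop_ratio}}\label{sec_ratio}

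We show that a cutoff function of small energy for a wide annulus yields functions of small energy that separate the points of the inner ball. Maxima and minima of these give a cutoff function for a narrow annulus.

\begin{lemma}\label{lem_sep}
Assume $\mathrm{VD}$, $\mathrm{CC}$, $\mathrm{EHI}$. For each $\delta\in(0,1)$ there are $\sigma,C>0$ with the following property. Let $u\in\F$ take values in $[0,1]$, vanish outside $B(x,R)$, and equal $1$ in an open set $O\subseteq B(x,R)$. Let $y,z\in B(x,R)$ satisfy $d(y,z)\ge\delta R$. Then some $\psi\in\F$ with values in $[0,1]$ equals $1$ in one of the balls $B(y,\sigma R)$, $B(z,\sigma R)$, vanishes in the other, and satisfies $\Gamma(\psi)(O)\le C\E(u)$.
\end{lemma}

\begin{proof}
By CC, the metric is bi-Lipschitz equivalent to a geodesic one \cite[Proposition A.1]{KM20}. The assertion is invariant under such changes of metric and under scaling. So we may assume that $d$ is geodesic and $R=1$. Write $B_s=B(x,s)$.

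Firstly, we choose a domain. Fix $o$ with $d(x,o)=12$. Exchanging $y$ and $z$ if necessary, assume that $d(o,z)\le d(o,y)$, and let $\gamma$ be a geodesic from $z$ to $o$. For $q\in\gamma$ we have $d(y,q)\ge d(z,q)$, and hence $d(y,q)\ge\delta/2$.

For $j\ge0$, put $t_j=2^{-j-2}\delta$, and let $D_j$ be the component of $B_6\setminus\overline{B}(y,t_j)$ that contains $z$. These open sets increase with $j$. Let $\Sigma=\{3\le d(x,\cdot)\le4\}$. If $q\in\Sigma\cap(D_{j+1}\setminus D_j)$, then the connected ball $B(q,1)$ misses $D_j$. So points of this kind belonging to different $j$ are $1$-separated. By MD there is $j\le N$, with $N$ a constant, such that
$$\Sigma\cap D_{j+1}=\Sigma\cap D_j.$$
Let $\Omega=D_{j+1}\cup\{4<d(x,\cdot)<20\}$ and $K=\overline{B}(o,1)$. The initial part of $\gamma$ of length $5$ lies in $D_0$, and the rest lies in the annulus, so $\gamma\subseteq\Omega$. For $q\in D_j$, the ball $B(q,t_{j+1})$ lies in $D_{j+1}$ if $d(x,q)<5$, and in $\{4<d(x,\cdot)<7\}$ otherwise. In both cases it lies in $\Omega\setminus K$.

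Let $\mathcal{A}=\{v\in\Co(\Omega):0\le v\le1,\ v=1\text{ on }K\}$. As in Section \ref{sec_main}, take a minimizing sequence $v_n\in\mathcal{A}$ for $\E$ that converges in $\F$ to some $v$. By truncation, $v\in\Ha(\Omega\setminus K)$. Also $v$ is subharmonic in $B_4$, since $(v_n-w)_+\in\mathcal{A}$ for non-negative $w\in\Co(B_4)$. Let $A$ be the ratio in EHI. The connected set $D_j$ is covered by a bounded number of balls $B(q,t_{j+1}/A)$ with $q\in D_j$. Chaining EHI gives
$$M:=\esup_{D_j}v\le C_3\einf_{D_j}v.$$
Since $v=0$ outside $\Omega$ and $\Sigma\cap\Omega\subseteq D_j$, we have $v\le M$ on $\Sigma$.

Secondly, we show that $M>0$. Let $B$ be a ball such that $AB$ has its closure in $\Omega$. Take $\phi\in\Co(\Omega)$ with values in $[0,1]$, equal to $1$ in an open neighborhood $U$ of this closure. For $\varepsilon\in(0,1]$ we have $v_n\vee\varepsilon\phi\in\mathcal{A}$. Hence, by Lemma \ref{lem_basic} (2),
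$$\Gamma(v_n)(U\cap\{v_n\le\varepsilon\})\le\E(v_n\wedge\varepsilon\phi)\le\varepsilon^p\E(\phi)+o(1).$$
Let $T_k(t)=\frac1k\sum_{i=k+1}^{2k}((2^it-1)_+\wedge1)$, which has slope $2^i/k$ on $(2^{-i},2^{1-i})$. Applying (d) to $v_n$ and letting $n\to\infty$, we get
$$\Gamma(T_k(v))(U)\le2^pk^{1-p}\E(\phi).$$
Take $\chi\in\Co(U)$ with values in $[0,1]$, equal to $1$ in $AB$. The functions $T_k(v)\wedge\chi$ are bounded in $\F$, and converge in $L^p$ to $\chi1_{\{v>0\}}$. So this limit belongs to $\F$ and has no energy in $AB$, and is therefore harmonic there. By EHI, either $v>0$ in $B$ or $v=0$ in $B$. Since $v=1$ near $o$, following $\gamma$ shows that $v>0$ near $z$. Thus $M>0$.

Thirdly, we bound the energy of $v$ in $O$. The function $(v+Mu-M)_+$ vanishes on $\Sigma$. Multiplying it by a function in $\Co(B_4)$ equal to $1$ in $B_3$, we obtain a non-negative $w\in\F(B_4)$ with $v-w=v\wedge M(1-u)$ in $B_4$. In particular, $v-w=0$ in $O$. By subharmonicity,
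$$\Gamma(v)(B_4)\le\Gamma(v-w)(B_4\setminus O)\le\Gamma(v)(B_4\setminus O)+M^p\E(u).$$
Hence $\Gamma(v)(O)\le M^p\E(u)$. The function $\psi=(C_3v/M)\wedge1$ equals $1$ in $D_j\supseteq B(z,\delta/2)$ and vanishes in $B(y,t_{j+1})$. This proves the lemma with $\sigma=t_{N+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_ratio}]
Let $B=B(x,r)$ and $A>1$, and let $u$ be admissible for $\mathrm{cap}(B,X\setminus AB)$, with $0\le u\le1$. Put $s=r/(2A_{cap})$ and $s'=(s+r/2)/2$. We use Lemma \ref{lem_sep} with $R=Ar$, $O=B$ and $\delta=(s'-s)/R$.

Let $\{y_i\}$ and $\{z_k\}$ be $\sigma R$-nets of $B(x,s)$ and $B\setminus B(x,s')$. Their cardinalities are bounded independently of $B$. For each pair $(y_i,z_k)$, the lemma gives $\psi_{ik}$ with $\Gamma(\psi_{ik})(B)\lesssim\E(u)$. If necessary, replace it by $\chi-\psi_{ik}$, where $\chi\in\Co$ equals $1$ in $B$. Then, inside $B$, it takes values in $[0,1]$, equals $1$ in $B(y_i,\sigma R)$, and vanishes in $B(z_k,\sigma R)$.

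The function $\psi=\max_i\min_k\psi_{ik}$ equals $1$ in $B(x,s)$, vanishes on $B\setminus B(x,s')$, and satisfies $\Gamma(\psi)(B)\lesssim\E(u)$. So $\psi1_B$ belongs to $\F(B)$ and is admissible for $\mathrm{cap}(B(x,s),X\setminus B(x,A_{cap}s))$. By VD and \tcap{},
$$\frac{V(x,r)}{\Psi(r)}\lesssim\frac{V(x,s)}{\Psi(s)}\lesssim\E(\psi1_B)=\Gamma(\psi)(B)\lesssim\E(u).$$
Taking the infimum over $u$ completes the proof.
\end{proof}

\end{document}
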